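\documentclass[doublecol]{epl2}
\usepackage{amssymb}
\usepackage{amsmath}

\def\br{{\bf r}}
\def\bq{{\bf q}}
\def\bu{{\bf u}}
\def\bp{{\bf p}}
\def\bc{{\bf c}}
\def\bG{{\bf G}}
\def\bx{{\bf x}}
\def\bxi{\boldsymbol{\xi}}
\def\la{\langle}
\def\ra{\rangle}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}

\title{Probing the full nonlocal conductivity of trapped quantum gases through the centre of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Nonlocal conductivity of trapped quantum gases}
\institute{}

\pacs{67.85.-d}{Ultracold gases, trapped gases}
\pacs{67.10.Jn}{Transport properties and hydrodynamics}
\pacs{37.10.Jk}{Atoms in optical lattices}

\abstract{
The centre-of-mass motion of a harmonically trapped gas is known to give its global optical conductivity, which is the double spatial sum of the conductivity kernel $\sigma_{\alpha\beta}(\br,\br';\omega)$. We show that the same observable gives the kernel itself once the curvature of the trap can be pulsed. For atoms in an optical lattice, we derive an exact relation between the cloud position after three harmonic pulses and the current response at any two wavevectors, transverse part included. No local imaging or addressing is required. For fermions, the systematic error is bounded independently of the atom number, even at single-bond resolution. In the continuum, with smooth bounded interactions, the kernel is determined for every smooth bounded external potential other than a constant, so that the generalized Kohn theorem is the only obstruction. As an example, the method distinguishes a superfluid from a normal gas with the same global conductivity.}

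\begin{document}

\maketitle

\section{Introduction}
Transport measurements offer one of the most direct comparisons between ultracold atoms and correlated electrons. Wu, Taylor and Zaremba~\cite{Wu15} showed that the centre of mass of a gas, driven by a small displacement of its harmonic trap, gives the global optical conductivity $\Sigma_{\alpha\beta}(\omega)$ exactly. Their relation underlies the spectra since measured for fermions in optical lattices~\cite{Anderson19,Corapi25}, and it has been extended to spin currents~\cite{Sekino22}. The dissipative part of the uniform response can also be obtained from energy absorption~\cite{Tokuno11}.

The global conductivity is, however, only a sum over both arguments of the \emph{nonlocal} conductivity $\sigma_{\alpha\beta}(\br,\br';\omega)$, which gives the current at $\br$ due to a force at $\br'$. Much is lost in this sum. It mixes the phases that coexist in a trap: in the Mott insulator of Ref.~\cite{Wu15}, the edge dominates the motion. It vanishes at $\omega=0$ for any confined gas, Hall component included. It also lacks the transverse response at finite wavevector, which defines the superfluid stiffness~\cite{Scalapino93}. Even imaging the linear density response to arbitrary potentials, as in diffusion experiments~\cite{Brown19}, measures only the longitudinal part of the kernel.

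In this paper we show that the centre of mass determines the entire kernel. The only additional resource is control over the curvature tensor of the harmonic potential. For lattice gases we give an explicit formula, valid for any interaction strength, temperature and statistics, whose zero-wavevector case is the global conductivity. For fermions and hard-core bosons we bound its error, uniformly in the size of the cloud, when the time intervals are finite. For continuum gases we identify exactly which smooth bounded external potentials allow such a reconstruction.

Several earlier ideas are closely related. S\o rensen, Demler and Lukin~\cite{Sorensen05} used a quadrupolar potential to imprint linearly varying hopping phases, and combined it with modulated tunnelling to synthesize a uniform magnetic field. We use the same imprinting identity as a probe. Fourier encoding and phase cycling are borrowed from magnetic resonance~\cite{Kumar75,Bodenhausen84}, and tomography with lenses is familiar in optics~\cite{Raymer94}. Local currents can be detected by imaging the density after a quench or a double-well rotation~\cite{Killi12,Kessler14,Impertro24}, and such data give access to the local Hall response of suitable ground states~\cite{Local25}. Laser-induced gauge fields have been proposed as a probe of the transverse response~\cite{Carusotto11}. These probes rely on spatially resolved detection or on additional structured couplings. Here the probing potentials are all quadratic, and one number is recorded in each run.

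To illustrate what is gained, we return to the two regimes of the trapped Bose--Hubbard model considered in Ref.~\cite{Wu15}. The transverse response separates a condensate from a normal gas even when their global conductivities coincide. In the hard-core Mott insulator, the edge response is exponentially small in the part of the kernel that belongs to the core.

\section{Measuring the nonlocal conductivity}
Consider $N$ atoms in a finite rectangular region of a $d$-dimensional cubic lattice. We set $\hbar$, $k_B$ and the lattice spacing to one. Let $\ell=(\br,\alpha)$ be the bond from $\br$ to $\br+{\bf e}_\alpha$, and let $\hat b_\ell=t_\ell\,\hat a^\dag_{\br+{\bf e}_\alpha}\hat a_{\br}$, with a sum over spin implied. The amplitudes $t_\ell$ may be complex and nonuniform. The bond current is $\hat j_\ell=i(\hat b_\ell-\hat b^\dag_\ell)$, and $\hat k_\ell=\hat b_\ell+\hat b_\ell^\dag$ is minus the bond kinetic energy. With Peierls phases, $\hat b_\ell\to e^{iA_\ell}\hat b_\ell$, the Hamiltonian is
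\beq
\hat H[A]=-\sum_\ell\left(\hat k_\ell\cos A_\ell+\hat j_\ell\sin A_\ell\right)+\hat W .
\label{HA}
\eeq
Here $\hat W$ contains the trap, the interactions and any disorder. We assume only that it commutes with every site occupation $\hat n_\br$. The gas itself is described by $\hat H=\hat H[0]$.

The force on a bond is $-dA_\ell/dt$ and the current is $-\partial\hat H[A]/\partial A_\ell$. In equilibrium, the kernel relating them is
\beq
\sigma_{\ell\ell'}(\omega)=\frac{i}{\omega}\left[\la\hat k_\ell\ra\delta_{\ell\ell'}-\chi_{\ell\ell'}(\omega)\right],
\label{Kubo}
\eeq
where $\chi_{\ell\ell'}(\omega)$ is the Fourier transform of
\beq
\chi_{\ell\ell'}(t)=i\Theta(t)\la[\hat j_\ell(t),\hat j_{\ell'}]\ra .
\eeq
The centre of mass $\hat{\bf R}=N^{-1}\sum_\br\br\,\hat n_\br$ obeys
\beq
i[\hat H,N\hat R_\alpha]=\hat J_\alpha\equiv\sum_\br\hat j_{\br\alpha}.
\label{continuity}
\eeq
A displacement of the trap exerts a uniform force, and therefore measures $\Sigma_{\alpha\beta}=\sum_{\br\br'}\sigma_{\br\alpha,\br'\beta}$~\cite{Wu15}.

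To resolve the terms of this sum, we apply short pulses of potential. A pulse whose time integral is $\varphi(\br)$ acts as $\hat P=\exp[-i\sum_\br\varphi(\br)\hat n_\br]$. It gives $\hat P^\dag\hat b_\ell\hat P=e^{iA_\ell}\hat b_\ell$ with $A_{\br\alpha}=\varphi(\br+{\bf e}_\alpha)-\varphi(\br)$. Hence $\hat P^\dag\hat H\hat P=\hat H[A]$ and
\beq
\hat P^\dag\hat J_\alpha\hat P=\sum_\br\left(\hat j_{\br\alpha}\cos A_{\br\alpha}-\hat k_{\br\alpha}\sin A_{\br\alpha}\right).
\label{JA}
\eeq
Although $A$ is a lattice gradient, $\sin A$ and $\cos A$ in general are not. This is why a \emph{strong} scalar pulse can couple to transverse currents.

Choose a direction $\alpha$, a site $\br_0$, a wavevector $\bq$ and a phase $\theta$. Writing $\bu=\br-\br_0$, we take the harmonic pulse
\beq
\varphi(\br)=u_\alpha\left[\theta+\bq\cdot\bu-\tfrac12q_\alpha(u_\alpha+1)\right],
\label{pulse}
\eeq
for which $A_{\br\alpha}=\theta+\bq\cdot\bu$. The curvature of the pulse thus sets a wavevector, and its linear part sets a phase.

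Let $\hat P_{\eta\nu}$ be the four pulses $\eta(\varphi+\nu\pi u_\alpha)$, with $\eta=\pm1$ and $\nu=0,1$. Changing $\eta$ reverses the sines in (\ref{HA}) and (\ref{JA}) and leaves the cosines alone. Changing $\nu$ reverses the terms on bonds along $\alpha$, and affects neither the other bonds nor $\hat W$. This gives two exact operator identities:
\begin{align}
\frac14\sum_{\eta\nu}(-1)^\nu\hat P_{\eta\nu}^\dag\hat J_\alpha\hat P_{\eta\nu}
&=\sum_\br\cos(\theta+\bq\cdot\bu)\,\hat j_{\br\alpha},
\label{read}\\
\frac14\sum_{\eta\nu}\eta(-1)^\nu\hat P_{\eta\nu}^\dag\hat H\hat P_{\eta\nu}
&=-\sum_\br\sin(\theta+\bq\cdot\bu)\,\hat j_{\br\alpha}.
\label{drive}
\end{align}
We denote the modulated current on the right of (\ref{read}) by $\hat I$, and the one with parameters $(\beta,\br_0',\bq',\theta')$ by $\hat I'$. Let $\hat P'_{\eta'\nu'}$ be the pulses with parameters $(\beta,\br_0',\bq',\theta'+\pi/2)$. For these, the right-hand side of (\ref{drive}) is $-\hat I'$.

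One run of the measurement has three stages. First comes an \emph{echo}: we apply $\hat P'_{\eta'\nu'}$, wait a short time $\tau$, and apply the opposite pulse. Next the gas evolves for a time $t$. Last comes the \emph{readout}: we apply $\hat P_{\eta\nu}$, wait a short time $s$, and record the position of the cloud. The sixteen mean positions are combined into
\beq
S(t)=\frac{N}{16\,\tau s}\sum_{\eta\nu\eta'\nu'}\eta'(-1)^{\nu+\nu'}R_\alpha^{\eta\nu\eta'\nu'} .
\label{signal}
\eeq
In the Heisenberg picture, $S(t)=\la{\cal D}(\hat Y(t))\ra$, where
\begin{align}
\hat Y&=\frac{N}{4s}\sum_{\eta\nu}(-1)^\nu\hat P^\dag_{\eta\nu}\hat R_\alpha(s)\hat P_{\eta\nu},
\label{Y}\\
{\cal D}(\hat O)&=\frac1{4\tau}\sum_{\eta'\nu'}\eta'(-1)^{\nu'}\hat E^\dag_{\eta'\nu'}\hat O\hat E_{\eta'\nu'},
\label{D}
\end{align}
and $\hat E_{\eta'\nu'}=\exp(-i\tau\hat P'^\dag_{\eta'\nu'}\hat H\hat P'_{\eta'\nu'})$ is the echo propagator.

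The zeroth-order terms in $s$ and $\tau$ cancel, because the weights sum to zero and the pulses commute with $\hat R_\alpha$. By (\ref{continuity}) and (\ref{read}), $\hat Y\to\hat I$ as $s\to0$. By (\ref{drive}), ${\cal D}(\hat O)\to i[\hat O,\hat I']$ as $\tau\to0$. The Hilbert space is finite-dimensional, so the two limits can be taken jointly. We obtain $S(t)\to i\la[\hat I(t),\hat I']\ra$, that is,
\begin{align}
\lim_{\tau,s\to0}S(t)=\sum_{\br\br'}&\cos(\theta+\bq\cdot\bu)\,\chi_{\br\alpha,\br'\beta}(t)\nonumber\\
&\times\cos(\theta'+\bq'\cdot\bu'),
\label{main}
\end{align}
with $\bu'=\br'-\br_0'$.

This identity is our central result. The choices $\theta,\theta'\in\{0,\pi/2\}$ give the complete double Fourier transform of $\chi$, with no restriction on the directions of $\bq$ and $\bq'$. In real space, set $\theta=\theta'=0$ and let a bar denote the average over $\bq$ and $\bq'$ in the Brillouin zone. Then
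\beq
\chi_{\br_0\alpha,\br_0'\beta}(t)=\lim_{\tau,s\to0}\overline{S(t)} .
\label{local}
\eeq
Drawing $\bq$ instead from a Gaussian of variance $L^{-2}$ per component selects the window $\exp(-|\bu|^2/2L^2)$. The diamagnetic term in (\ref{Kubo}) needs no echo: by (\ref{JA}), the readout with $\theta=\pi/2$ and weights $-\eta(-1)^\nu$ gives $\sum_\br\cos(\bq\cdot\bu)\la\hat k_{\br\alpha}\ra$. Every element of $\sigma_{\ell\ell'}(\omega)$ is therefore fixed by centre-of-mass positions.

The same cycle reaches beyond linear response. Omitting the factor $\eta$ in (\ref{drive}) produces a modulated kinetic energy in place of a current, and a sequence of $n$ echoes produces $n$-fold nested commutators. The expansion of (\ref{HA}) in $A$ contains only $\hat j_\ell$ and $\hat k_\ell$, so all nonlinear conductivity kernels are determined as well.

For a large cloud, one must ask whether $\tau$ and $s$ have to shrink as $N$ grows. For fermions and hard-core bosons they do not. Let $\hat W=\sum_\br(\hat U_\br+V_\br\hat n_\br)$, where $\hat U_\br$ is an on-site term with $\|\hat U_\br\|\le U$. Suppose that $|t_\ell|\le t_h$, and that $V_\br$ changes by at most $F$ between neighbouring sites. Let each pulse last a time $\tau_p$, during which $\hat H$ continues to act. We measure times in units of $1/t_h$ and take $\tau_p\le\tau,s\le1$. In appendix A we prove that, for any state and any pulse parameters,
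\begin{align}
&\frac1N\left|S(t)-i\la[\hat I(t),\hat I']\ra\right|\nonumber\\
&\qquad\le C(1+t)^{3d+2}\left(\tau+s+\frac{\tau_p}{\tau}+\frac{\tau_p}{s}\right).
\label{bound1}
\end{align}
For ideal pulses, the average in (\ref{local}) also removes the errors made far from the chosen bond, and the factor $N$ disappears altogether:
\beq
\left|\overline{S(t)}-\chi_{\br_0\alpha,\br_0'\beta}(t)\right|\le C(1+t)^{2d+2}(\tau+s).
\label{bound2}
\eeq
The constant $C$ depends only on $d$, the number of spin states, $U/t_h$ and $F/t_h$. No energy gap, decay of correlations or local density approximation is assumed.

Within the Hubbard model, ideal pulses need not be short. One can suppress the hopping during the pulse and choose its duration so that the interaction phase is a multiple of $2\pi$, as in collapse-and-revival experiments~\cite{Greiner02}. For a sense of scale, take the ${}^{40}$K parameters of Ref.~\cite{Anderson19}: spacing $a=527$~nm and trap frequency $\omega_0=2\pi\times32$~Hz. Then $m\omega_0^2a^2/\hbar\simeq7\,{\rm s}^{-1}$, so this curvature imprints $qa\simeq0.14$ in 20~ms.

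The statistical cost depends on the resolution sought. If one run gives $R_\alpha$ with standard deviation $\Delta R$, then $n$ runs shared equally among the sixteen settings give $S/N$ to within $\Delta R/(\tau s\sqrt n)$. The response at $\bq=\bq'$ is extensive, like the global one, and so carries no additional factor of $N$. A single bond costs of order $N^2$ times more runs.

We finally leave the tight-binding description and consider the general setting of Ref.~\cite{Wu15},
\begin{align}
\hat H=&\sum_i\left[\frac{\hat\bp_i^2}{2m}+V_{\rm trap}(\hat\br_i)+V(\hat\br_i)\right]\nonumber\\
&+\sum_{i<j}V_{\rm int}(\hat\br_i-\hat\br_j).
\label{Hcont}
\end{align}
We assume that $V$ is known, and that $V$ and $V_{\rm int}$ are smooth and bounded with bounded derivatives. The harmonic trap may be pulsed, displaced or switched off.

If $V$ is constant, ${\bf R}(t)$ obeys a closed classical equation under all these operations, as in the generalized Kohn theorem~\cite{Dobson94,Wu14}. The signal is then the same for all interactions and temperatures, whereas the kernel is not. In appendix B we prove that this is the only exception: \emph{the centre-of-mass dynamics under harmonic pulses determines $\sigma_{\alpha\beta}(\br,\br';\omega)$ if and only if $V$ is not constant.} In particular, $V$ need not be periodic or deep.

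\section{Nonlocal conductivity in a trapped Bose-Hubbard model}
We first take a two-dimensional gas with uniform hopping $t_h$ near the bottom of the band. As in Ref.~\cite{Wu15}, we describe it as a continuum gas of mass $m^*=1/2t_h$ with trap frequencies $\omega_x^*$ and $\omega_y^*$. (The pulses still work, since they move the atoms across the whole Brillouin zone.) In this approximation the Kohn theorem gives
\beq
\Sigma_{xx}(\omega)=\frac{iN}{m^*}\frac{\omega}{(\omega+i0^+)^2-\omega_x^{*2}},
\label{Kohn}
\eeq
whether or not the gas is superfluid. Equation (\ref{main}) gives in addition the transverse stiffness
\beq
f(q)=\frac{m^*}{N}\lim_{\omega\to0}(-i\omega)\sum_{\br\br'}e^{-iq(y-y')}\sigma_{\br x,\br'x}(\omega).
\eeq

Consider a Gross--Pitaevskii ground state of density $n(\br)$. To second order, a static vector potential raises its energy by $\int d\br\,n|{\bf A}-\nabla\vartheta|^2/2m^*$, minimized over the condensate phase $\vartheta$. The change of density contributes only at higher order. Thus
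\beq
f(q)=\frac1N\min_\vartheta\int d\br\,n\left|{\bf e}_xe^{iqy}-\nabla\vartheta\right|^2 .
\eeq
The field ${\bf w}=(\partial_y,-\partial_x)(ne^{iqy}/iq)$ has no divergence, so $\int d\br\,{\bf w}^*\cdot({\bf e}_xe^{iqy}-\nabla\vartheta)=N$ for every $\vartheta$. Also, $|{\bf w}|^2=n^2+|\nabla n|^2/q^2$. The Cauchy--Schwarz inequality and the trial phase $\vartheta=0$ then give
\beq
\frac{q^2}{q^2+q_0^2}\le f(q)\le1,\qquad q_0^2=\frac1N\int d\br\frac{|\nabla n|^2}{n}.
\label{fsuper}
\eeq
Here $q_0$ is roughly the inverse radius of the cloud.

Compare this with an ideal Boltzmann gas at temperature $T\ll t_h$. We take $\omega_x^*/\omega_y^*$ not to be an integer, so that the current causes no zero-energy transitions. The static response is then an imaginary-time integral of one-particle averages,
\beq
1-f(q)=\int_0^{1/T}\!\frac{du}{m^*}\la\hat p_x(-iu)\hat p_x\ra\la e^{-iq\hat y(-iu)}e^{iq\hat y}\ra .
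\eeq
The first average is positive and integrates to $m^*$. The second lies between $\exp[-(q^2/2m^*\omega_y^*)\tanh(\omega_y^*/4T)]$ and 1. Therefore
\beq
0\le f(q)\le\frac{q^2}{8m^*T}.
\label{fnormal}
\eeq
For $q_0\ll q\ll\sqrt{m^*T}$, the condensate has $f\simeq1$ and the normal gas has $f\simeq0$, although both have the spectrum (\ref{Kohn}). The usual criterion for superfluidity~\cite{Scalapino93} can thus be tested from cloud positions alone.

We now turn to the one-dimensional Mott insulator at $T=0$. To isolate its edge response we let $U\to\infty$, which removes the doublons and maps the model onto free fermions. Let $\mu$ be the Fermi energy, and define the core as the set of sites with $V_r\le\mu-4t_h$. If $\Pi$ projects onto the empty one-particle levels, the hole density is $h_r=\|\Pi|r\ra\|^2$. The one-particle Hamiltonian $H_1$ satisfies
\beq
(H_1-V_r)\Pi|r\ra=-t_h\Pi\left(|r-1\ra+|r+1\ra\right).
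\eeq
Since $H_1\ge\mu$ on the empty levels, $4\sqrt{h_r}\le\sqrt{h_{r-1}}+\sqrt{h_{r+1}}$ in the core. Iteration gives $\sqrt{h_r}\le2^{-D}$ at a distance $D$ from the nearest site outside the core. For the bond $\ell$ joining $r$ and $r+1$, we have $\la\hat j_\ell^2\ra\le t_h^2(h_r+h_{r+1})$. Hence, at all times,
\beq
|\chi_{\ell\ell'}(t)|\le2\sqrt{\la\hat j_\ell^2\ra\la\hat j_{\ell'}^2\ra}\le4t_h^2\,2^{-D_\ell-D_{\ell'}},
\eeq
where $D_\ell$ is the smaller of the distances for the two ends of the bond. In this limit the edges supply all of $\Sigma_{xx}$, yet their response is suppressed exponentially in a window inside the core.

\section{Summary}
We have shown that the centre of mass of a trapped gas encodes its full nonlocal conductivity. In a lattice, three harmonic pulses and a sixteen-step cycle give the current response at any pair of wavevectors. For fermions and hard-core bosons, the systematic error is controlled uniformly in the atom number. For soft-core bosons the relation remains exact, but we have not proved a uniform error bound. In the continuum, any nonconstant smooth bounded potential suffices in principle, although our construction requires very strong pulses and its convergence is established at fixed $N$.

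Natural applications are the conductivity of individual shells in a trapped Fermi--Hubbard gas, the local Hall response inside a topological cloud, and the transverse response associated with superfluidity and shear viscosity. None of these would require a quantum gas microscope.

\section{Appendix A--Error bounds for finite time intervals}
We set $t_h=1$. Constants depend only on the parameters listed below (\ref{bound2}), and on an index $\kappa$ where shown.

Let $Q_{\br\rho}$ be the set of sites in the cube of radius $\rho=0,1,\dots$ about $\br$. We consider sums $\hat O=\sum_{\br\rho}\hat O_{\br\rho}$ in which each $\hat O_{\br\rho}$ acts in $Q_{\br\rho}$, conserves the number of atoms there, and vanishes when that cube is empty. Define
\beq
\|\hat O\|_\kappa=\inf\sum_\rho(\rho+1)^\kappa\sup_\br\|\hat O_{\br\rho}\|,
\eeq
where the infimum is over such decompositions. Define $\|\hat O\|'_\kappa$ in the same way, with $\sum_\br$ in place of $\sup_\br$. We need three estimates.

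First, $|\la\hat O_{\br\rho}\ra|$ is at most $\|\hat O_{\br\rho}\|$ times the probability that the cube is occupied. This probability is at most the mean number of atoms in the cube, and each site lies in at most $(2\rho+1)^d$ cubes of radius $\rho$. In every $N$-atom state, therefore,
\beq
|\la\hat O\ra|\le2^dN\|\hat O\|_d,\qquad|\la\hat O\ra|\le\|\hat O\|'_0,
\label{A1}
\eeq
the second bound being the triangle inequality.

Second, let $\hat G$ be any $\hat H[A]$ or $\hat I'$. Then $[\hat G,\hat O_{\br\rho}]$ is an allowed term for the cube of radius $\rho+1$. By number conservation we may subtract $V_\br$ from the potential, which is then at most $d\rho F$ in magnitude on $Q_{\br\rho}$. The commutator thus has norm at most $C(\rho+1)^{d+1}\|\hat O_{\br\rho}\|$, and
\beq
\|[\hat G,\hat O]\|_\kappa\le C_\kappa\|\hat O\|_{\kappa+d+1}.
\label{A2}
\eeq

Third, let $\hat O(t)$ denote evolution under $\hat H[A]$ with arbitrary time-dependent phases. We use the Lieb--Robinson bound~\cite{Lieb72,Nachtergaele18}, which has been applied to response theory in Ref.~\cite{Bru17}. For a hopping term $\hat h$ at distance $n\ge1$ from $Q_{\br\rho}$, it states that
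\beq
\|[\hat O_{\br\rho}(t),\hat h]\|\le C(\rho+1)^de^{vt-2n}\|\hat O_{\br\rho}\|.
\label{LR}
\eeq
The constants $C$ and $v$ do not depend on the phases or on the on-site terms. The latter can be removed by an interaction picture, which changes neither the norms nor the supports of the hopping terms.

Let $\hat O^{(n)}$ be $\hat O_{\br\rho}$ evolved with only the terms inside $Q_{\br,\rho+n}$. It is an allowed term for that cube. At most $C(\rho+n+1)^{d-1}$ bonds leave the cube, so Duhamel's formula and (\ref{LR}) give
\beq
\|\hat O_{\br\rho}(t)-\hat O^{(n)}\|\le C(\rho+1)^{2d}e^{vt-n}\|\hat O_{\br\rho}\|.
\eeq
Write $\hat O_{\br\rho}(t)=\hat O^{(n_0)}+\sum_{n>n_0}(\hat O^{(n)}-\hat O^{(n-1)})$ with $n_0=\lfloor vt\rfloor+1$. Summing with the weights $(\rho+n+1)^\kappa$ yields
\beq
\|\hat O(t)\|_\kappa\le C_\kappa(1+t)^\kappa\|\hat O\|_{\kappa+2d}.
\label{A3}
\eeq
The proofs of (\ref{A2}) and (\ref{A3}) proceed term by term, so both hold for the primed norms too.

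Now consider pulses of finite duration. We remove the pulse potential by a gauge transformation, which turns its accumulated phase into Peierls phases. At time $y$ the Hamiltonian is then $\hat H_y=\hat H[A(y)]$. The transformation is the identity at the end of the echo, and it commutes with $\hat R_\alpha$ at the end of the readout. We may therefore define ${\cal D}$ and $\hat Y$ using the propagator $\hat E_y$ of $\hat H_y$, and $S(t)=\la{\cal D}(\hat Y(t))\ra$ still holds. Integrating the equation of motion twice gives
\begin{align}
\hat E_z^\dag\hat O\hat E_z={}&\hat O+i\int_0^zdy\,[\hat H_y,\hat O]\nonumber\\
&-\int_0^z\!dy\!\int_0^y\!dy'\,\hat E_{y'}^\dag[\hat H_{y'},[\hat H_y,\hat O]]\hat E_{y'}.
\label{Dyson}
\end{align}

For the echo, $z=\tau+2\tau_p\le3\tau$. The first term cancels in the cycle. In the second, $A(y)$ has its ideal value except during a time $2\tau_p$. In the third, $\hat E_{y'}$ can be absorbed into the state. Equations (\ref{drive}), (\ref{A1}) and (\ref{A2}) then give
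\beq
|\la{\cal D}(\hat O)-i[\hat O,\hat I']\ra|\le CN\left(\tau+\frac{\tau_p}{\tau}\right)\|\hat O\|_{3d+2}.
\label{Derr}
\eeq
Bounding the commutator in the same way, we also have $|\la{\cal D}(\hat O)\ra|\le CN\|\hat O\|_{3d+2}$.

For the readout, $z=s+\tau_p\le2s$ and $\hat O=N\hat R_\alpha$. The first term again cancels. The operator $i[\hat H_y,N\hat R_\alpha]$ has the form (\ref{JA}), so each of its unprimed norms is bounded. Equations (\ref{read}), (\ref{A2}) and (\ref{A3}) give
\beq
\|\hat Y-\hat I\|_\kappa\le C_\kappa\left(s+\frac{\tau_p}{s}\right).
\label{Yerr}
\eeq
We now split $S(t)=\la{\cal D}(\hat I(t))\ra+\la{\cal D}(\hat Y(t)-\hat I(t))\ra$. Applying (\ref{Derr}) to the first part, (\ref{Yerr}) to the second, and (\ref{A3}) with $\kappa=3d+2$ to both proves (\ref{bound1}).

To prove (\ref{bound2}), take ideal pulses and $\theta=\theta'=0$. Then
\beq
\hat Y-\hat I=\frac s4\sum_{\eta\nu}(-1)^\nu\hat P_{\eta\nu}^\dag\hat Z\hat P_{\eta\nu},
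\label{Z}
\eeq
where $\hat Z=[N\hat R_\alpha(s)-N\hat R_\alpha-s\hat J_\alpha]/s^2$ does not depend on the pulse. By (\ref{Dyson}), (\ref{A2}) and (\ref{A3}), $\|\hat Z\|_\kappa\le C_\kappa$.

Consider a matrix element of a term $\hat Z_{\br\rho}$ in the occupation basis. Let $\delta n_{\bx}$ be the change of occupation at the site $\br+\bx$, so that $\sum_\bx\delta n_\bx=0$, and put $\Delta_\gamma=\sum_\bx x_\gamma\delta n_\bx$. By (\ref{pulse}), the pulse multiplies this element by $\exp[i\eta(\nu\pi\Delta_\alpha+\sum_\gamma q_\gamma\Gamma_\gamma)]$, with the integers
\begin{align}
\Gamma_\alpha&=u_\alpha\Delta_\alpha+\tfrac12\sum_\bx x_\alpha(x_\alpha-1)\delta n_\bx,\\
\Gamma_\gamma&=u_\gamma\Delta_\alpha+u_\alpha\Delta_\gamma+\sum_\bx x_\alpha x_\gamma\delta n_\bx\quad(\gamma\ne\alpha).
\end{align}
The sum over $\nu$ keeps only odd $\Delta_\alpha$, so $|\Delta_\alpha|\ge1$. The average over $\bq$ requires every $\Gamma_\gamma$ to vanish.

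Because occupations are bounded, $|\Delta_\gamma|\le C(\rho+1)^{d+1}$, and the two sums over $\bx$ are at most $C(\rho+1)^{d+2}$ in magnitude. A surviving element must therefore have $|u_\alpha|\le C(\rho+1)^{d+2}$, and hence $|u_\gamma|\le C(\rho+1)^{2d+3}$. For each $\rho$, at most $C(\rho+1)^{d(2d+3)}$ centres $\br$ contribute. Averaging increases neither the norm nor the support of a term, and the average of $\hat I$ is $\hat j_{\br_0\alpha}$. Thus
\beq
\big\|\overline{\hat Y}-\hat j_{\br_0\alpha}\big\|'_\kappa\le Cs\|\hat Z\|_{\kappa+d(2d+3)}\le C_\kappa s .
\eeq
We can now repeat the proof of (\ref{bound1}) with the primed norms. The second inequality in (\ref{A1}) replaces $N\|\hat O\|_{3d+2}$ by $\|\hat O\|'_{2d+2}$, and gives
\beq
\left|\la{\cal D}(\overline{\hat Y}(t))-i[\hat j_{\br_0\alpha}(t),\hat I']\ra\right|\le C(1+t)^{2d+2}(\tau+s)
\eeq
for every $\bq'$. Averaging over $\bq'$ proves (\ref{bound2}).

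\section{Appendix B--Reconstruction for a general external potential}
We set $m=1$ and consider a ground or thermal state of (\ref{Hcont}), with $V$ not constant. The idea is to use $V$ itself as both source and detector, after transforming it with harmonic pulses.

We first generate the required transformations in an arbitrarily short time. That quadratic potentials permit such control is known~\cite{Mielnik86,Beauchard24}, and the following sequence is enough here. For real symmetric matrices $M$ and $\Lambda$, define a lens and a flight,
\beq
\hat L_M=e^{-\frac i2\sum_i\hat\br_i\cdot M\hat\br_i},\qquad\hat F_\Lambda=e^{-\frac i2\sum_i\hat\bp_i\cdot\Lambda\hat\bp_i}.
\eeq
They act as $\bp\to\bp-M\br$ and $\br\to\br+\Lambda\bp$. Free flight for a time $\epsilon$ is $\hat F_\epsilon$. For any invertible $\Lambda$, put $M_1=(2\epsilon-\Lambda)/\epsilon^2$ and $M_2=1/\epsilon-2\Lambda^{-1}$. Multiplying the $2\times2$ transfer matrices along each principal axis of $\Lambda$ shows that, up to a phase,
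\beq
\hat L_{M_2}\hat F_\epsilon\hat L_{M_1}\hat F_\epsilon\hat L_{M_2}=\hat F_\Lambda .
\eeq
Linear terms in the second and third pulses add an arbitrary translation $\bc$. Preceding this sequence by $\hat L_M$ realizes the map
\beq
\hat\br_i\to\tilde\br_i+\bc,\qquad\tilde\br_i=\hat\br_i+\Lambda(\hat\bp_i-M\hat\br_i).
\label{map}
\eeq
Its inverse is realized in the same way. With the trap off during the flights, the bounded terms $V$ and $V_{\rm int}$ change the propagator by $O(\epsilon)$ in norm, uniformly in $\bc$. We take $\epsilon\to0$ first.

For the readout, we apply (\ref{map}) and leave the trap off. Internal forces cancel, so Ehrenfest's theorem gives the initial acceleration
\beq
N\ddot{\bf R}=-\Big\la\sum_i\nabla V(\tilde\br_i+\bc)\Big\ra .
\label{acc}
\eeq
For the echo, we apply a second such map, wait a time $\tau$ with the trap off, and apply its inverse. The propagator is $\exp\{-i\tau[\hat K+\sum_iV(\tilde\br'_i+\bc')]\}$. Here $\hat K$ is the transformed kinetic and interaction energy, which does not depend on $\bc'$.

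As before, the gas evolves under $\hat H$ for a time $t$ between echo and readout. We integrate the measured acceleration over $\bc$ and $\bc'$ with the weight $g(\bc)g(\bc')$, where $g$ is complex, integrable and has zero integral. Expand the echo in the bounded operator $V$. The zeroth-order term is independent of $\bc'$ and drops out, while the terms beyond first order are $O(\tau^2)$. Since $e^{-i\tau\hat K}\to1$ strongly,
\begin{align}
&\lim_{\tau\to0}\frac N\tau\int d\bc\,d\bc'\,g(\bc)g(\bc')\ddot{\bf R}\nonumber\\
&\qquad=i\sum_{ij}\la[\nabla V_g(\tilde\br_i(t)),V_g(\tilde\br_j')]\ra,
\label{Vg}
\end{align}
where $V_g(\bx)=\int d\bc\,g(\bc)V(\bx+\bc)$.

Next we choose $g$ so that $V_g$ approaches a plane wave, an idea that goes back to Beurling~\cite{Beurling45}. The Fourier transform of $V$ has some $\bG\ne0$ in its support. Otherwise $V$ would be a bounded polynomial, and hence constant. For each $0<\delta<|\bG|$ there is then a smooth Fourier filter, supported within $\delta$ of $\bG$, that does not annihilate $V$. The corresponding $g$ is integrable, has zero integral, and gives
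\beq
V_g(\bx)=e^{i\bG\cdot\bx}\zeta(\bx).
\eeq
The function $\zeta$ is bounded, is not identically zero, and contains only wavevectors of length at most $\delta$. By translating $g$ and multiplying it by a constant, we arrange that $\zeta(0)=1$ and $|\zeta|\le2$. Bernstein's inequality for band-limited functions gives $|\partial_\alpha\zeta|\le\delta\sup|\zeta|\le2\delta$. As $\delta\to0$, therefore, $V_g\to e^{i\bG\cdot\bx}$ and $\nabla V_g\to i\bG e^{i\bG\cdot\bx}$, pointwise and boundedly. The operators in (\ref{Vg}) then converge strongly.

Finally, given any $\bq$ and any $\bxi\ne0$, choose $\Lambda$ with $\Lambda\bG=\bxi$. A multiple of a reflection will do. Then choose a symmetric $M$ with $M\bxi=\bG-\bq$. Equation (\ref{map}) gives $\bG\cdot\tilde\br_i=\bq\cdot\hat\br_i+\bxi\cdot\hat\bp_i$. The component of (\ref{Vg}) along $\bG$ therefore determines $\la[\hat\Omega_{\bq\bxi}(t),\hat\Omega_{\bq'\bxi'}]\ra$, where
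\beq
\hat\Omega_{\bq\bxi}=\sum_ie^{i(\bq\cdot\hat\br_i+\bxi\cdot\hat\bp_i)} .
\eeq
The values at $\bxi=0$ or $\bxi'=0$ follow by continuity.

The Fourier components of the current density are
\beq
\tfrac12\sum_i\{\hat\bp_i,e^{i\bq\cdot\hat\br_i}\}=-i\nabla_{\bxi}\hat\Omega_{\bq\bxi}\big|_{\bxi=0}.
\eeq
Differentiating once in $\bxi$ and once in $\bxi'$, which is allowed because the kinetic energy is finite, gives the retarded current correlation function for all $\bq$ and $\bq'$. The readout (\ref{acc}) without an echo gives $\la\hat\Omega_{\bq0}\ra$, and hence the density $n(\br)$ in the diamagnetic term. Together these determine $\sigma_{\alpha\beta}(\br,\br';\omega)$, as claimed.

\end{document}
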